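\documentclass[pre,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Exact acoustic solitons in waveguides with Helmholtz resonators:
cancelling the radiation by cavity tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transmission-line lattice that models a waveguide loaded with
Helmholtz resonators, without a continuum approximation. Its
Korteweg--de Vries (KdV) pulses resonate with the upper pass band. We find the
exact leading term of the resulting exponentially small radiation, whose
coefficient is given by a Volterra equation. Where this coefficient is nonzero,
no localized traveling wave lies near a small KdV pulse. We then prove that the
coefficient changes sign as the cavity length varies, provided the inductance of
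a tube section does not exceed that of a resonator neck. Hence, for every small
amplitude, the cavities can be tuned so that the lattice carries an exact,
exponentially localized KdV-like soliton. For the apparatus of Achilleos
\emph{et al.}, such a length lies between $1.8$ and $9.1$~cm. Untuned waveguides
are shown to carry exact two-pulse solitons at a sequence of speeds.
\end{abstract}

\maketitle

\section{Introduction}

A soliton keeps its shape through a balance of nonlinearity and dispersion. If
the medium also supports a linear wave with the same phase velocity, the pulse
normally loses energy to it. This loss can be smaller than every power of the
amplitude, and then no order of a multiscale expansion decides whether a true
soliton exists.

In acoustics, solitary waves in a tube with an array of Helmholtz resonators were
predicted from a continuum model by Sugimoto \cite{sugi} and observed in
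Ref.~\cite{sugiexp}. Achilleos, Richoux, Theocharis and Frantzeskakis \cite{artf}
described this system by a nonlinear transmission-line lattice. They obtained
approximate Boussinesq, Korteweg--de Vries (KdV) and envelope solitons from its
continuum limit. Later studies treated losses, two-way propagation and other
periodic waveguides \cite{rlm,ml,soug}. To our knowledge, it has remained open
whether the lattice itself has any localized traveling wave.

For the monatomic Fermi--Pasta--Ulam chain, which has no such resonance, KdV
pulses do continue to exact solitons \cite{fp}. For the diatomic chain, the
corresponding construction gives pulses with small periodic tails \cite{fw}.
Exact solitons are known in mass-in-mass chains \cite{ksx,fgw}, at parameters
where the \emph{linear} coupling to the resonant wave vanishes. In the acoustic
lattice that coupling is never zero, so any cancellation must come from the
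nonlinear term. Cancellations of this kind correspond to zeros of a Stokes
constant. They have been studied for the ordinary differential equations of
fifth-order KdV models \cite{champ,tp}, where infinitely many zeros were recently
obtained in a large-parameter limit \cite{bglp}. In a saturable Schr\"odinger
lattice such zeros were located numerically \cite{ob}.

In this work we prove that the lattice of Ref.~\cite{artf} has exact solitons.
First, we determine the exponentially small obstruction to a KdV-like soliton,
including its coefficient $\Gamma$ (Theorem~1). We use the wavenumber-domain
method introduced formally by Akylas and Yang \cite{ay}, and supply the error
estimates. Second, we show that $\Gamma$ changes sign in an explicit range of
cavity lengths, so that tuned waveguides carry exact KdV-like solitons of
arbitrarily small amplitude (Theorem~2). This is the main result. It follows from
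a log-concavity property of the pulse spectrum and needs neither a second
asymptotic limit nor a numerical evaluation of $\Gamma$. Third, we construct
two-pulse solitons without tuning (Theorem~3).

Section~II introduces the lattice and its resonance, Section~III derives the
solitons, and Section~IV discusses the results. Three estimates are proved in the
Appendices.

\section{The Helmholtz resonator lattice}

\subsection{The discrete model}

Consider a tube of cross-section $S$ with resonators a distance $d$ apart. Each
has a neck of area $S_n$ and length $\ell$, a cavity of volume $V_H$, and resonance
frequency $\omega_0=c_0(S_n/\ell V_H)^{1/2}$, where $c_0$ is the speed of sound. We
measure time in units of $1/\omega_0$ and pressure in units of
$\varrho_0c_0^2/2\beta_0$, where $\varrho_0$ is the density and $\beta_0$ the
nonlinearity coefficient of air. Equation~(13) of Ref.~\cite{artf} becomes
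\begin{equation}
\kappa\,\partial_t^2P_n+(1+\partial_t^2)\left[\partial_t^2(P_n-P_n^2)
-\delta^{-2}(P_{n+1}-2P_n+P_{n-1})\right]=0,
\label{lattice}
\end{equation}
with $\kappa=V_H/Sd$ and $\delta=\omega_0d/c_0$. Changing the cavity length $h$
changes both parameters but preserves
\begin{equation}
\sigma=\kappa\delta^2=\frac{S_nd}{S\ell},
\end{equation}
the ratio of the tube and neck inductances. The apparatus of Ref.~\cite{artf} has
$\sigma=0.8$ and $\kappa=7.396\,h$, with $h\le0.165$ in meters. Throughout we
assume $0<\kappa<5$ and $\delta>0$.

A wave $P_n(t)=P(\xi)$, with $\xi=t-n\tau$ and $\tau=s\delta$, has speed $c_0/s$.
We call it an \emph{exact soliton} if $P$ is real, nonzero and exponentially
decaying, and Eq.~(\ref{lattice}) holds. With
$P(\xi)=\int\hat P(\omega)e^{i\omega\xi}d\omega$ and $\sinc z=z^{-1}\sin z$, that
equation reads
\begin{equation}
M(\omega)\hat P=\hat P*\hat P,\qquad
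M(\omega)=1+\frac{\kappa}{1-\omega^2}-s^2\sinc^2\frac{\omega\tau}{2}.
\label{tw}
\end{equation}

\subsection{Linear theory}

We consider speeds slightly above the long-wave speed, and write
\begin{equation}
s^2=1+\kappa-m\ep^2,\qquad m=\kappa+\frac{(1+\kappa)\tau_0^2}{12},\qquad
\tau_0=\delta\sqrt{1+\kappa}.
\label{speed}
\end{equation}
Near $\omega=0$ the symbol is
$M_\ep=m(\ep^2+\omega^2)+O(\omega^4+\ep^2\omega^2)$. The continuum approximation
replaces $m$ by $\kappa$, although $m\approx5\kappa$ for the shortest cavity of
Ref.~\cite{artf}. Below, $\ep$ is small, and the constants $C,c>0$ are independent
of $\ep$ and locally uniform in $(\kappa,\delta)$.

Clearly $M_\ep>0$ on $(0,1)$. On $(1,\infty)$ it runs from $-\infty$ to $1$, and
its derivative is positive at every zero. For $\omega\tau\le2\pi$ this holds
because $\sinc^2$ decreases. For $\omega\tau>2\pi$ it follows from
$(\omega^2M_\ep)'\ge2(\omega\tau-s^2)/\tau>0$, since $s^2<6$. Thus there is
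exactly one resonant frequency $\omega_\ep>1$, and
\begin{equation}
\omega_\ep=\omega_*+O(\ep^2),\qquad M_0(\omega_*)=0,\qquad
\omega_*\ge\sqrt{1+\kappa},\qquad M_0<0\ \text{ on }(1,\omega_*).
\label{res}
\end{equation}

Now put $P(\xi)=m\ep^2u(x)$, $x=\ep\xi$ and $k_*=\omega_\ep/\ep$. In a fixed narrow
strip around the real axis, $1/M_\ep=1+O(\omega^{-2})$ at infinity. Its only poles
there are $\pm\omega_\ep$ and $\pm i\ep\lambda$, with $\lambda=1+O(\ep^2)$.
Subtracting them gives
\begin{equation}
n_\ep(k)\equiv\frac{m\ep^2}{M_\ep(\ep k)}
=\frac{a}{k^2+\lambda^2}+\frac{b}{k^2-k_*^2}+\ep^2[m+N(\ep k)],
\label{poles}
\end{equation}
where $a=1+O(\ep^2)$ and $b=2m\omega_\ep/M_\ep'(\omega_\ep)>0$. By the maximum
principle, $|N(\omega)|\le C/(1+|\omega|^2)$ in the strip. The convolution kernel
$K$ of $N$ is therefore even, with $e^{c|\xi|}K$ bounded in $L^\infty$ and
$e^{c|\xi|}K'$ bounded in $L^2$. The three terms of Eq.~(\ref{poles}) define
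$\cN_\ep g=X[g]+Y[g]+Z[g]$, where
\begin{equation}
X[g]=\frac{a}{2\lambda}\int e^{-\lambda|x-y|}g(y)\,dy,\quad
Y[g]=-\frac{b}{k_*}\int_{-\infty}^x\!\sin k_*(x-y)\,g(y)\,dy,\quad
Z[g]=\ep^2(mg+K_\ep*g),
\label{XYZ}
\end{equation}
and $K_\ep(x)=\ep^{-1}K(x/\ep)$. Exact solitons are the localized solutions of
\begin{equation}
u=\cN_\ep u^2,\qquad \widehat{u^2}(\pm k_*)=0.
\label{exact}
\end{equation}
Continuous solutions of size $O(1)$ are smooth, because $u-m\ep^2u^2$ has one more
derivative than $u^2$.

\section{Exact acoustic solitons}

\subsection{Reduction to a single condition}

We use continuous functions with the norm $\|g\|=\sup e^{3|x|/4}|g(x)|$. If
$\hat g(\pm k_*)=0$, the integral defining $Y[g]$ may also be started at
$+\infty$. Since $1/k_*=O(\ep)$, such $g$ satisfy
\begin{equation}
\|(\cN_\ep-\cN_0)g\|\le C\ep\|g\|,\qquad \cN_0=(1-\partial_x^2)^{-1}.
\label{close}
\end{equation}
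The limit equation $u=\cN_0u^2$ has the KdV solution
\[
u_0=\tfrac32\sech^2(x/2),\qquad \hat u_0=3k/\sinh\pi k .
\]
Its linearization $Lw=w-2\cN_0(u_0w)$ is the identity plus a compact operator, with
kernel spanned by $u_0'$. Hence $L$ is invertible on even functions, both in our
space and in $L^2$.

In the spirit of Beale's method \cite{beale,fw}, we remove the resonant part of the
forcing. Let $\hat\chi$ be the multiple of $e^{-(k-k_*)^2}+e^{-(k+k_*)^2}$ with
$\hat\chi(k_*)=1$, and consider the auxiliary problem for even $u$:
\begin{equation}
u=\cN_\ep(u^2-\theta\chi),\qquad \theta=\widehat{u^2}(k_*).
\label{aux}
\end{equation}
Set $Rg=\cN_\ep(g-\hat g(k_*)\chi)-\cN_0g$. One integration by parts gives
$\|\cN_0\chi\|\le C\ep$, so $\|R\|\le C\ep$ on even functions by
Eq.~(\ref{close}). For $u=u_0+w$, Eq.~(\ref{aux}) becomes
\begin{equation}
w=L^{-1}\left[R(u_0+w)^2+\cN_0w^2\right].
\label{map}
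\end{equation}
This is a contraction on a small ball whose radius is independent of $\ep$. It
gives a solution $u_\ep$ with $\|u_\ep-u_0\|\le C\ep$, and a real number $\theta$.
Both are continuous in $(\ep,\kappa,\delta)$ for $\ep>0$.

Call a soliton \emph{KdV-like} if a translate satisfies $\|u-u_0\|\le\eta_0$, where
$\eta_0$ is small and independent of $\ep$. If $\theta=0$, then $u_\ep$ is such a
soliton. Conversely, translate a KdV-like soliton by $O(\eta_0)$ so that
$\int uu_0'=0$. Its odd part $o$ satisfies $\|Lo\|\le C(\ep+\eta_0)\|o\|$, by
Eqs.~(\ref{exact}) and (\ref{close}). Since $L$ is bounded below on functions
orthogonal to $u_0'$, we get $o=0$. Then $u$ solves Eq.~(\ref{aux}), so $u=u_\ep$.
Thus \emph{a KdV-like exact soliton exists if and only if $\theta=0$, and it is
then unique up to translation.}

\subsection{The radiation constant}

At a fixed frequency $\omega>0$, the spectrum of the KdV pulse is asymptotic to
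$6m\omega e^{-\pi\omega/\ep}$. Following Ref.~\cite{ay}, one expects
$\hat P\sim F(\omega)e^{-\pi\omega/\ep}$, where
\begin{equation}
M_0(\omega)F(\omega)=G(\omega)\equiv\int_0^\omega F(y)F(\omega-y)\,dy,
\qquad F=6m\omega+O(\omega^3).
\label{volt}
\end{equation}
We first check that this problem has a unique solution. With $F=6m\omega f$ and
$\Sigma=M_0/\omega^2$, it reads
\begin{equation}
f=\frac m\Sigma\,I,\qquad
I(\omega)=6\int_0^1t(1-t)f(t\omega)f((1-t)\omega)\,dt,\qquad G=6m^2\omega^3I.
\label{fI}
\end{equation}
On a small complex disc this is a contraction in the norm $\sup|f-1|/|\omega|^2$,
with constant close to $12\int_0^1t^3(1-t)\,dt=3/5$. So $f$ is even and analytic
near $0$. Once $F$ is known on $[0,\omega_1]$, the equation on
$[\omega_1,\min(2\omega_1,\omega_*)]$ is linear:
\begin{equation}
G(\omega)=\int_{\omega-\omega_1}^{\omega_1}F(y)F(\omega-y)\,dy
+2\int_{\omega_1}^{\omega}\frac{F(\omega-y)}{M_0(y)}\,G(y)\,dy .
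\label{linvolt}
\end{equation}
Its kernel is bounded even near $y=\omega_*$, because
$|F(\omega-y)|\le C(\omega_*-y)$. After finitely many steps we obtain $G$, smooth
on $[0,\omega_*)$ and continuous on $[0,\omega_*]$. We define the
\emph{radiation constant}
\begin{equation}
\Gamma(\kappa,\delta)=G(\omega_*).
\end{equation}
In the variable $\omega/\omega_*$, each step is a uniformly convergent iteration
with coefficients analytic in $(\kappa,\delta)$. Hence $G$ and $\Gamma$ are real
analytic in these parameters. Appendix~\ref{appA} proves that Eq.~(\ref{volt})
does govern the spectrum of $u_\ep$, with the following result.

\medskip\noindent\textbf{Theorem 1.} \emph{As $\ep\to0$, locally uniformly in
$(\kappa,\delta)$,}
\begin{equation}
m^2\ep^3\theta=\left[\Gamma(\kappa,\delta)+o(1)\right]e^{-\pi\omega_*/\ep}.
\label{asym}
\end{equation}
\emph{In particular, if $\Gamma\ne0$, the lattice has no KdV-like exact soliton for
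any sufficiently small $\ep$.}
\medskip

By Eq.~(\ref{XYZ}), the forcing $P^2$ excites in the linear lattice a tail of
amplitude $4\pi m^2\ep^3|\theta|/M_\ep'(\omega_\ep)$. This is the physical meaning
of Eq.~(\ref{asym}).

\subsection{KdV-like solitons in tuned waveguides}

We now fix $\sigma\le1$ and vary the cavity, so that
$\tau_0^2=\sigma(1+\kappa)/\kappa$. Define $\kappa_0$ by
\begin{equation}
\frac{\kappa_0}{1+\kappa_0}=\left(\frac{\sigma^2}{360}\right)^{1/3}.
\label{k0}
\end{equation}
Since $M_0>0$ on $(0,1)$, we have $F>0$ there and $G>0$ on $(0,1]$. Above the
Helmholtz frequency $\omega=1$, the functions $F$ and $G$ have opposite signs. For
$1\le\omega\le\min(2,\omega_*)$,
\begin{equation}
G(\omega)=G_+(\omega)+2\int_1^\omega F(\omega-y)F(y)\,dy,\qquad
G_+(\omega)=\int_{\omega-1}^1F(\omega-y)F(y)\,dy\ge0 .
\label{split}
\end{equation}
The competition between these two terms can cancel the radiation. We use three
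facts.

\begin{enumerate}
\item[(i)] For $\kappa>\kappa_0$, $\ln F$ is strictly concave on $(0,1)$
(Appendix~\ref{appB}).
\item[(ii)] For $\kappa=\kappa_0$, $G>0$ on $(0,\omega_*]$ (Appendix~\ref{appC}).
\item[(iii)] If $\omega_*\ge2$, then $G$ takes a negative value. Otherwise $F\le0$
on $(1,2)$, strictly so near $1$. As $G_+(2)=0$, Eq.~(\ref{split}) would then give
$G(2)<0$.
\end{enumerate}

Let $\mathcal S$ be the set of $\kappa\in[\kappa_0,3]$ for which $G$ takes a negative
value. It is relatively open, and it contains $3$ by (iii) and Eq.~(\ref{res}). By
(ii) and the continuity of $G/\omega^3$, the number $\kappa_*=\inf\mathcal S$ lies
in $(\kappa_0,3)$. At $\kappa_*$ we have $G\ge0$, so $\omega_*<2$ at and near
$\kappa_*$. We must show that the negative values enter through the endpoint
$\omega_*$, and not through an interior double zero.

Suppose $\omega_*<2$ and $G\ge0$ on $[1,z]$, where $1<z\le\omega_*$. For
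$1<\omega\le\omega_*$ put
\begin{equation}
H_z(\omega)=\int_{\omega-1}^1\frac{F(\omega-y)}{F(\omega-1)}F(y)\,dy
-2\int_1^{\min(\omega,z)}\frac{F(\omega-y)}{F(\omega-1)}|F(y)|\,dy .
\end{equation}
By (i), the ratio $F(\omega-y)/F(\omega-1)$ decreases with $\omega$ if $y<1$ and
increases if $y>1$. Moreover, the first interval of integration shrinks and the
second does not. So $H_z$ is strictly decreasing. On $(1,z]$ it equals
$G(\omega)/F(\omega-1)$.

At $\kappa=\kappa_*$ we may take $z=\omega_*$, which shows that $G>0$ on
$(0,\omega_*)$. Now let $\kappa\to\kappa_*$ within $\mathcal S$, and let $z$ be the
first positive zero of $G$. By continuity, $0<\omega_*-z\to0$. On $[z,\omega_*]$,
\[
G(\omega)=F(\omega-1)H_z(\omega)
+2\int_z^\omega\frac{F(\omega-y)}{M_0(y)}G(y)\,dy .
\]
Here $H_z$ decreases from $0$ to $H_z(\omega_*)<0$, the kernel is uniformly
bounded, and $F(\omega-1)$ lies between two positive constants. It follows that
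$\sup_{[z,\omega_*]}|G|\le C|H_z(\omega_*)|$, and hence
\[
\Gamma=F(\omega_*-1)H_z(\omega_*)\,[1+O(\omega_*-z)]<0 .
\]
On $[\kappa_0,\kappa_*]$ we have $\Gamma\ge0$. Being analytic, $\Gamma$ therefore has
an isolated zero at $\kappa_*$ and changes sign there. By Theorem~1, for each small
$\eta>0$ and all sufficiently small $\ep$, the values of $\theta$ at
$\kappa_*\pm\eta$ have opposite signs. So $\theta$ vanishes in between, and we have
proved the following.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $0<\sigma\le1$ and
$\delta^2=\sigma/\kappa$. The radiation constant changes sign at some
$\kappa_*\in(\kappa_0,3)$. For every sufficiently small $\ep>0$ there is a value
$\kappa(\ep)$, tending to $\kappa_*$ as $\ep\to0$, at which Eq.~(\ref{lattice}) has
a smooth, even, exact soliton}
\begin{equation}
P(\xi)=\tfrac32m\ep^2\sech^2\frac{\ep\xi}{2}+O\!\left(\ep^3e^{-3\ep|\xi|/4}\right)
\end{equation}
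\emph{of speed $c_0(1+\kappa-m\ep^2)^{-1/2}$. The zeros of $\Gamma$ in $0<\kappa<5$
are isolated, and at every other fixed $\kappa$ there is no KdV-like exact soliton
for small $\ep$.}
\medskip

By (iii), $\kappa_*$ is smaller than any $\kappa\in(\kappa_0,3]$ with $M_0(2)\le0$,
that is, with $1-\kappa/3\le(\kappa/\sigma)\sin^2\tau_0$. For the experimental value
$\sigma=0.8$ this holds at $\kappa=2/3$, where $\tau_0=\sqrt2$ and
$7/9<\frac56\sin^2\sqrt2\approx0.81$. Also $\kappa_0>0.137$. The tuned cavity length
therefore satisfies
\begin{equation}
1.8~\text{cm}<h_*<9.1~\text{cm},
\end{equation}
which is within the range of the adjustable cavities of Ref.~\cite{artf}.

\subsection{Two-pulse solitons}

Without tuning, the tail of one pulse can be absorbed by a second pulse. This
mechanism is known for finite-dimensional Hamiltonian systems \cite{mho,bgg}. We
carry it over to the lattice using Eq.~(\ref{XYZ}).

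Fix $(\kappa,\delta)$. If $\theta$ vanishes for arbitrarily small $\ep$, exact
solitons already exist. Assume instead that $\theta\ne0$ for all small $\ep$. By
Theorem~1, $|\theta|\le e^{-c/\ep}$. Equations~(\ref{XYZ}) and (\ref{aux}) show that
$u_\ep$ and its $X$-component both have the form
\begin{equation}
A_\ep e^{-\lambda|x|}+O(e^{-3|x|/2}),\qquad A_\ep\to6 .
\label{tails}
\end{equation}
For $\zeta$ in a compact subset of $(0,\infty)$, define $T$ by
$e^{-\lambda T}=\zeta|\theta|$. We work on $x\le T$ with the norm
$\|w\|_T=\sup(1+e^{-3x/4})|w|$, and extend functions evenly about $T$ when applying
$X$ and $Z$. Choose $\phi\in C_c^\infty$ with $\int u_0^2\phi'=1$, and solve
\begin{equation}
q=\cN_\ep q^2+\mu\phi\quad(x\le T),\qquad q=u_\ep(x)+u_\ep(2T-x)+w,\qquad
\int_{-\infty}^Twu_0'=0
\label{two}
\end{equation}
for $(w,\mu)$.

At $w=\mu=0$ the residual consists of $\theta\cN_\ep\chi=O(\ep|\theta|)$ and overlap
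terms, which are $O(|\theta|^{4/3})$ by Eq.~(\ref{tails}). The linear part differs
by $o(1)$ from $Lw-\mu\phi$, with $u_0$ cut off at $T$. On the whole line, with the
same weight, $L$ is still the identity plus a compact operator. Its kernel is
spanned by $u_0'$, and its range is orthogonal to $(u_0^2)'$ and so does not contain
$\phi$. The linear part thus has a uniformly bounded inverse under the constraint.
The quadratic part is at most $C(1+T)\|w\|_T^2$, and $T|\theta|\to0$. The
contraction principle gives a solution, continuous in $(\ep,\zeta)$, with
$\|w\|_T\le C\ep|\theta|$.

Write $X,Y,Z$ for the components of $\cN_\ep q^2$. At $x=T$,
\begin{equation}
X'=0,\qquad X=[12\zeta+o(1)]|\theta|,\qquad
Y'+ik_*Y=-b\int_{-\infty}^Te^{ik_*(T-y)}q^2dy=-2\pi b\theta e^{ik_*T}[1+o(1)].
\label{mid}
\end{equation}
Differentiate Eq.~(\ref{two}), multiply by $q^2$, and integrate up to $T$. Using
$aq^2=\lambda^2X-X''$ and $bq^2=-Y''-k_*^2Y$, we obtain
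\[
\left[\frac{q^3}{3}-\frac{\lambda^2X^2}{2a}+\frac{Y'^2+k_*^2Y^2}{2b}\right]_{x=T}
=\int_{-\infty}^Tq^2Z'+\mu\int q^2\phi' .
\]
Since $K_\ep'$ is odd, the first integral equals
$\ep^2[\frac m2q(T)^4+\iint_{x<T<y}K_\ep'(x-y)q^2(x)q^2(y)]$. This is
$O(\theta^4)$, because $|q|\le C|\theta|e^{\lambda|x-T|}$. Hence
\[
\mu=\theta^2\left[2\pi^2b-72\zeta^2+o(1)\right].
\]
So $\mu$ has opposite signs at two fixed values $\zeta_1<\zeta_2$. In any rectangle
$[\ep_1,\ep_2]\times[\zeta_1,\zeta_2]$ with $\ep_2$ small, its zero set therefore
contains a connected set joining the sides $\ep=\ep_1$ and $\ep=\ep_2$. If $\ep_1$ is
small enough, $k_*T$ varies by more than $2\pi$ on this set. By Eq.~(\ref{mid}),
$Y'(T)$ vanishes somewhere on it. There the even extension of $Y$ solves its
differential equation on the whole line, and $q$ solves Eq.~(\ref{exact}).

\medskip\noindent\textbf{Theorem 3.} \emph{For every $0<\kappa<5$ and $\delta>0$,
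Eq.~(\ref{lattice}) has exact solitons along a sequence $\ep_j\to0$. If
$\Gamma\ne0$, those constructed here consist, to leading order, of two KdV pulses
separated by a time $2T/\ep_j=[2\pi\omega_*+o(1)]/\ep_j^2$.}

\section{Conclusions and discussion}

We have passed from approximate to exact solitons of the Helmholtz resonator
lattice. A small KdV pulse fails to be a traveling wave by an amount proportional
to $\Gamma e^{-\pi\omega_*/\ep}$. This is consistent with the absence of visible
radiation from KdV pulses in the simulations of Ref.~\cite{artf}. The spectrum of
the pulse changes sign at the Helmholtz frequency. Its parts below and above that
frequency therefore drive the upper band in opposite phases, and a suitable cavity
length balances them exactly.

The results concern the lossless model and small amplitudes, and the tuned length
is allowed to depend on the amplitude. We have bounded this length but not computed
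it, and we have not studied stability. The condition $\sigma\le1$ is used only in
Appendices~\ref{appB} and \ref{appC}, and is probably not necessary. It would be
interesting to continue the tuned solitons to large amplitude, and to decide whether
$\Gamma$ has infinitely many zeros, as in Ref.~\cite{bglp}.

\appendix

\section{Exponential asymptotics}\label{appA}

We prove Theorem~1 by following the iteration (\ref{map}) in a weighted Fourier
norm. Let $\Lambda\ge1$, $\ep\le1/(2\Lambda)$ and $\alpha=\pi-\Lambda\ep$. Until
$\Lambda$ is fixed, constants do not depend on it. For $k\ge0$ put
$\bar k=\min(k,k_*)$ and $j=k-\bar k$, and define the even weights
\[
V=\frac{(1+\bar k)^{5/2}e^{-\alpha\bar k}}{(1+j)^2},\qquad
r=\frac{1+k_*}{1+k_*-\bar k},\qquad W=rV,\qquad U=(1+k)e^{-\pi k}.
\]
Then $V$ decreases with $|k|$, $r\le C/\ep$, and $r(l)\le(1+|k-l|)r(k)$. Also
$U\le CW$ and $\int(1+\bar k)^2W\le C$. The function $\hat u_0$ and its first two
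derivatives are $O(U)$. Let $|w|_W=\sup(|\hat w|+|\hat w'|)/W$.

\emph{The operator $R$.} We claim that, for even $g$,
\begin{equation}
|\hat g|+|\hat g'|+|\hat g''|\le V\quad\Longrightarrow\quad|Rg|_W\le C\ep^2 .
\label{Rest}
\end{equation}
With $n_0=1/(1+k^2)$ we have
$\widehat{Rg}=(n_\ep-n_0)(\hat g-\hat g(k_*)\hat\chi)-n_0\hat g(k_*)\hat\chi$. The
function $\hat g(k_*)\hat\chi$ and two derivatives are
$O(Ve^{-(|k|-k_*)^2/2})$, so the last term and its derivative are $O(\ep^2V)$. By
Eq.~(\ref{poles}), $n_\ep-n_0=b/(k^2-k_*^2)+O(\ep^2)$ in $C^1$. The pole term and its
derivative are $O(\ep^2r)$ for $||k|-k_*|\ge1$. For $||k|-k_*|\le1$ it multiplies a
function vanishing at $\pm k_*$, and Taylor's formula bounds the product and its
derivative by $C\ep V\le C\ep^2W$.

\emph{Convolutions.} We next show that
\begin{equation}
U*U\le C(\Lambda\ep)^{-1/2}V,\qquad U*W\le C\Lambda^{-1}\ep^{-2}V,\qquad
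W*W\le C\ep^{-3/2}(1+\bar k)^2V.
\label{conv}
\end{equation}
The first bound follows from $U*U\le C(1+k)^3e^{-\pi k}$. In the other two, let $l$
be the argument of a factor $W$, and $k-l$ the other argument. In $W*W$ we may take
$l\ge k/2$. There are three regions.

If $l\notin[0,k]$, one argument has modulus at least $k$. The corresponding factor
is at most $C\ep^{-1}V(k)$, and the other factor is integrable.

If $k_*\le l\le k$, then $V(l)\le(1+k-l)^2V(k)$. When $l\ge k/2$ we also have
$V(l)\le(2+k_*)^2V(k)$. This region again contributes at most $C\ep^{-1}V(k)$.

If $0\le l\le\bar k$, we use $r(l)(1+k-l)\le(1+\bar k)(1+j)$. The contribution to
$U*W$ is at most
\[
(1+\bar k)^{7/2}(1+j)e^{-\alpha k}\int_0^{\bar k}e^{-\Lambda\ep(k-l)}dl
\le C\Lambda^{-1}\ep^{-2}V .
\]
In $W*W$ we have in addition $r(k-l)\le2(1+j)$. The contribution is at most
$C(1+\bar k)^6(1+j)^4e^{-\alpha k}\le C(1+\bar k)^{7/2}V$. This proves
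Eq.~(\ref{conv}).

\emph{The inverse of $L$.} Let $Lw=g$ with $w$ even, so that
$\hat w=\hat g+2n_0\,\hat u_0*\hat w$. For $0\le l\le k\le k_*$,
\[
\hat u_0(k-l)W(l)\le6(1+k-l)\left(\frac{1+l}{1+k}\right)^{5/2}W(k).
\]
The region $l>k$ contributes $O(W(k))$ to $\hat u_0*W$, because
$W(l)\le(1+l-k)W(k)$. So does the region $l<0$, because
$\hat u_0(k-l)\le CW(k)$. Since
\begin{equation}
12\int_0^1(1-t)t^{5/2}dt=\frac{16}{21}<\frac45,
\label{1621}
\end{equation}
there is a fixed $k_0$ such that $2n_0\,\hat u_0*W\le\frac45W$ for
$k_0\le k\le k_*$. For $k>k_*$ the left side is $O(\ep W)$, by Eq.~(\ref{conv}).
Invertibility in $L^2$ gives $|\hat u_0*\hat w|\le C|g|_W$. Thus $\hat w/W$ is
bounded, and is at most $C|g|_W$ on $|k|\le k_0$. It follows that
$|\hat w|\le C|g|_WW$ everywhere. Differentiating the equation and using
$|\hat u_0'|\le C\hat u_0$ gives $|L^{-1}g|_W\le C|g|_W$.

\emph{An invariant ball.} By these estimates, the map (\ref{map}) sends the ball
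$|w|_W\le\eta\ep^{3/2}$ into the ball of radius
$C\ep^{3/2}(\Lambda^{-1/2}+\eta/\Lambda+\eta^2)$. Fix $\eta<1$ small and then
$\Lambda$ large, so that the first ball is invariant. The iterates starting from
$w=0$ converge in $\|\cdot\|$, so their transforms converge pointwise. Therefore
\begin{equation}
|\hat u_\ep-\hat u_0|\le\ep^{3/2}W .
\label{ball}
\end{equation}

\emph{The limit.} Let $P=m\ep^2u_\ep(\ep\xi)$ and
$F_\ep(\omega)=e^{\pi\omega/\ep}\hat P(\omega)$. On $[0,\omega_\ep]$,
Eq.~(\ref{ball}) gives
\begin{equation}
|F_\ep-6m\omega|\le C\ep+\frac{C(\ep+\omega)^{5/2}}{\ep+\omega_\ep-\omega},\qquad
|F_\ep|\le\frac{C(\ep+\omega)}{\ep+\omega_\ep-\omega}.
\label{Fb}
\end{equation}
In particular, $|F_\ep(y)F_\ep(\omega-y)|\le C$ for $0\le y\le\omega\le\omega_\ep$.
For $0\le k\le k_*$ and $|l|\ge k$, Eq.~(\ref{ball}) also gives
$|\hat u_\ep(l)|\le C\ep^{-2}e^{-\pi k}$. Since
$\hat P*\hat P(\omega)=m^2\ep^3\,\hat u_\ep*\hat u_\ep(\omega/\ep)$, we obtain
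\begin{equation}
e^{\pi\omega/\ep}\,\hat P*\hat P(\omega)
=\int_0^\omega F_\ep(y)F_\ep(\omega-y)\,dy+O(\ep),\qquad0\le\omega\le\omega_\ep .
\label{Ge}
\end{equation}
At $\omega=\omega_\ep$ the left side is $m^2\ep^3\theta e^{\pi k_*}$, which is thus
bounded. By the Gaussian decay of $\hat\chi$, the left side equals
$M_\ep F_\ep+o(1)$ on compact subsets of $(0,\omega_*)$.

Let $D(\omega)$ be the upper limit of $|F_\ep(\omega')-F(\omega)|$ as $\ep\to0$,
$\omega'\to\omega$, and $(\kappa,\delta)$ tends to a given point. This function is
upper semicontinuous and locally bounded on $(0,\omega_*)$. By Eq.~(\ref{Fb}), it is
$O(\omega^{5/2})$ near $0$. Equations~(\ref{volt}) and (\ref{Ge}) and Fatou's lemma
give
\[
D(\omega)\le\frac1{|M_0(\omega)|}\int_0^\omega(2|F|+D)(\omega-y)\,D(y)\,dy .
\]
On a short interval starting at $0$, Eq.~(\ref{1621}) shows that
$\sup D/\omega^{5/2}$ is at most $4/5$ of itself, so $D=0$ there. Gronwall's
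inequality then gives $D=0$ on $(0,\omega_*)$. Dominated convergence in
Eq.~(\ref{Ge}) at $\omega=\omega_\ep$ yields $m^2\ep^3\theta e^{\pi k_*}\to\Gamma$.
Since $k_*=\omega_*/\ep+O(\ep)$, this is Eq.~(\ref{asym}).

\section{Log-concavity of the spectrum}\label{appB}

Let $\sigma\le1$ and $\kappa\ge\kappa_0$, and put $\beta=(1+\kappa)\tau_0^4/360$. By
Eq.~(\ref{k0}), $\beta\le\kappa$, with equality only at $\kappa_0$. Also
$\tau_0^2\le(360\sigma)^{1/3}<7.12<\pi^2$. We have
\begin{equation}
\Sigma=\frac{\kappa}{1-\omega^2}+J,\qquad
J=\frac{1+\kappa}{\omega^2}\left(1-\sinc^2\frac{\omega\tau_0}2\right)
=\frac{(1+\kappa)\tau_0^2}{3}\int_0^1(1-y)^3\cos(\omega\tau_0y)\,dy .
\label{J}
\end{equation}
On $[0,1)$ this gives $J>0$, $-2\beta\omega\le J'\le0$ and $J''\ge-2\beta$. Hence
$0\le\Sigma'\le2\kappa\omega/(1-\omega^2)^2$, and
\[
\Sigma\Sigma''-\Sigma'^2\ge\frac{2\kappa^2(1+\omega^2)}{(1-\omega^2)^4}
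-\frac{2\beta\kappa}{1-\omega^2}.
\]
So $(\ln\Sigma)''>0$ on $[0,1)$ when $\kappa>\kappa_0$.

Next we show that \emph{if $\psi=\ln f$ is concave on $[0,\omega]$, then
$(\ln I)''(\omega)\le0$.} Rescale so that $\omega=1$. Subtracting a linear function
from $\psi$ does not change $(\ln I)''$, so assume $\psi'(1/2)=0$. Let
$\langle\cdot\rangle$ denote the mean for the probability density
$\rho\propto t(1-t)e^{\psi(t)+\psi(1-t)}$ on $(0,1/2)$. The functions
\[
A=\psi'(t),\qquad B=-\psi'(1-t),\qquad E=\frac1t-\frac1{1-t}
\]
are nonnegative and nonincreasing, they vanish at $t=1/2$, and
$\rho'/\rho=A+B+E$. With $Q=tA-(1-t)B$,
\[
(\ln I)''=\langle t^2A'+(1-t)^2B'\rangle+\langle Q^2\rangle-\langle Q\rangle^2 .
\]
Integrate the first term by parts and use $(A+B)[t^2A+(1-t)^2B]-Q^2=AB$. With
$\gamma=-\langle Q\rangle$, the result is
\begin{equation}
-(\ln I)''=\left\langle AB+E\,[t^2A+(1-t)^2B]\right\rangle-\gamma(2-\gamma).
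\label{lc}
\end{equation}
Only the case $0<\gamma<2$ needs an argument. By Chebyshev's inequality for two
nonincreasing functions, the mean in Eq.~(\ref{lc}) is at least
\[
\left\langle(1-t)B\,[A+(1-t)E]\right\rangle
\ge\langle(1-t)B\rangle\,\langle A+(1-t)E\rangle .
\]
The first factor is at least $\gamma$. The second equals
$\langle(1-t)\rho'/\rho+Q\rangle=1+\frac12\rho(\frac12)-\gamma$. This is at least
$2-\gamma$, because $\rho$ is an increasing density on $(0,1/2)$. The claim follows.

Finally, Eq.~(\ref{fI}) gives $\psi''=(\ln I)''-(\ln\Sigma)''$. For
$\kappa>\kappa_0$ we have $\psi''(0)=-\frac52(\ln\Sigma)''(0)<0$. At a first zero of
$\psi''$ in $(0,1)$, the claim would give $\psi''<0$, a contradiction. Hence $\ln f$,
and with it $\ln F$, is strictly concave on $(0,1)$. Since $\psi(0)=\psi'(0)=0$, we
also have $f\le1$ there. By continuity, this last bound holds at $\kappa=\kappa_0$
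too.

\section{Positivity for a short cavity}\label{appC}

Let $\kappa=\kappa_0$, so that $\beta=\kappa$ and
$\nu\equiv\kappa/m=\tau_0^2/(\tau_0^2+30)<0.192$.

For $y=\omega^2-1>0$, the bound $J\ge m-\kappa-\kappa\omega^2$ gives
$\Sigma/\kappa\ge1/\nu-2-y-1/y$. At $y=1.85\nu$ the right side exceeds
$2.39-2-0.36>0$. Therefore
\begin{equation}
\omega_*^2-1<1.85\nu,\qquad\omega_*<1.165 .
\label{wb}
\end{equation}

On $[0,0.8]$, the bound $\cos z\le1-z^2/2+z^4/24$ in Eq.~(\ref{J}) gives
\[
\ln\frac\Sigma m\le\nu\omega^4\left(\frac1{1-\omega^2}+\frac{\tau_0^2}{56}\right)
\le0.56\,\omega^4 .
\]
The number $c_1=\sup_{(0,0.8]}(-\psi/\omega^4)$ is finite, because $\psi''(0)=0$.
Jensen's inequality in Eq.~(\ref{fI}) gives $-\ln I\le\frac27c_1\omega^4$. Thus
$c_1\le0.56+\frac27c_1$, so $c_1<0.8$. For $1\le\omega\le1.2$ we keep only
$\omega/3\le y\le2\omega/3$ in $G_+$ to get a lower bound, and use $f\le1$ to get an
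upper bound:
\begin{equation}
\frac13<\frac{13}{27}\,e^{-0.8\,(0.4^4+0.8^4)}\le\frac{G_+(\omega)}{6m^2\omega^3}\le1 .
\label{Gp}
\end{equation}

For $1<y<\omega_*$ the $\sinc^2$ term decreases, so
$|M_0(y)|\ge\kappa/(y^2-1)-\kappa/(\omega_*^2-1)$. With Eq.~(\ref{wb}), this gives
\[
\frac{\omega_*-y}{|M_0(y)|}\le\frac{(\omega_*^2-1)(y-1)}{\kappa}
\le\frac{1.85\,(y-1)}{m}.
\]
Suppose $G\ge0$ on $[1,\omega]$, with $\omega\le\omega_*$. Then
$G\le G_+\le6m^2\omega^3$ on that interval, and $F(\omega-y)\le6m(\omega_*-y)$.
Equations~(\ref{split}) and (\ref{Gp}) yield
\[
\frac{G(\omega)}{6m^2\omega^3}\ge\frac13-6\,(1.85)(0.165)^2>0.03 .
\]
So $G$ has no first zero in $(0,\omega_*]$, which proves (ii).

\end{document}
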